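\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Int}{\operatorname{Int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A Short Proof of Universality in Random Moment Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random moment sequences, universality, canonical moments, Chebyshev polynomials, free binomial distribution.}
\subjclass[2020]{60F15, 44A60, 42C05}

\begin{abstract}
The first $n$ moments of the probability measures on an interval $E$ fill a convex set $\M_n(E)\subset\R^n$. Dette, Tomecki and Venker showed that, for a large class of distributions on $\M_n(E)$, the random moments converge as $n\to\infty$ to those of a free binomial, Marchenko-Pastur or semicircle law, according as $E$ is a compact interval, the half line or the real line. We give a short proof of these laws of large numbers, under weaker assumptions and with convergence in every $L^r$, $r<\infty$. All three limits, including their atoms, are obtained from one integral of Chebyshev polynomials. No large deviations principle, continued fraction, determinacy criterion or Stieltjes inversion is needed.
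\end{abstract}

\maketitle

\section{Introduction}

For an interval $E\subset\R$, write $\mathcal P(E)$ for the probability measures $\mu$ on $E$ all of whose moments $m_j(\mu)=\int x^j\,d\mu(x)$ exist. The $n$-th moment space is the convex set
\[
\M_n(E):=\{(m_1(\mu),\dots,m_n(\mu)):\mu\in\mathcal P(E)\}.
\]
\cite{CKS} drew a point $(m_1^{(n)},\dots,m_n^{(n)})$ uniformly from $\M_n([0,1])$ and found that, for fixed $k$,
\begin{equation}\label{lln}
(m_1^{(n)},\dots,m_k^{(n)})\to(m_1(\mu),\dots,m_k(\mu)),\qquad n\to\infty,
\end{equation}
in probability, where $\mu$ is the arcsine law. \cite{DN} obtained the Marchenko-Pastur and semicircle laws from particular distributions on the moment spaces of $\R_+:=[0,\infty)$ and $\R$. The main result of \cite{DTV} is that these two limits are universal in a class of models governed by two potentials, and that on a compact interval the same role is played by the free binomial laws. Models with prescribed moments were studied later by \cite{DTV2}.

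The proof in \cite{DTV} deduces convergence from a large deviations principle. To find the limit, it establishes a continued fraction expansion for the Stieltjes transform of a determinate measure, checks determinacy, evaluates the fraction, and recovers density and atoms by inversion in each of the three cases.

Here we replace this by a linear computation. The moments of a probability measure are the unique solution of the triangular system $\int P_j\,d\mu=0$, $j\ge1$, where the $P_j$ are its monic orthogonal polynomials. It is therefore enough to check that the claimed limit solves the limiting system. Now the limiting polynomials have the form
\[
U_j-(s+s')U_{j-1}+ss'U_{j-2},
\]
with rescaled Chebyshev polynomials $U_j$ and real numbers $s,s'$, and for every real $s$ there is an explicit probability measure $\nu_s$ with
\begin{equation}\label{key}
\int U_j\,d\nu_s=s^j,\qquad j\ge0 .
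\end{equation}
So $\nu_s$ and $\nu_{s'}$ both satisfy all equations with $j\ge2$, and a convex combination of the two satisfies the first one as well. That combination is the limit law.

The ingredients have a history. Laplace's method and the Borel-Cantelli lemma were applied to canonical moments in \cite[Theorem 3.1]{DN}. Short Chebyshev expansions of orthogonal polynomials go back to Bernstein and Szeg\H{o}, see \cite[\S2.6]{Szego}; they are used in random matrix theory by \cite{KMS} and \cite{Sodin}. The measures whose recurrence coefficients are constant after the first step are known from \cite{CT} and \cite{SY}. Closest to our computation is \cite{Sz}, who derives \eqref{key} from the generating function of the $U_j$ and combines it with partial fractions to find orthogonal polynomials and Stieltjes transforms. His parameter range, $s^2<\beta$ in the notation below, excludes atoms and unbounded densities, and in particular the arcsine law. What we add is that the reflection $s\mapsto\beta/s$ supplies the atoms, and that \eqref{key} then identifies the limits of all three random moment problems at once. None of the results mentioned in this paragraph is assumed below.

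Section~\ref{sec2} describes the models and states the three laws of large numbers, and Section~\ref{sec3} contains the proofs. The theorems of \cite{DTV} on fluctuations around the limits are neither used nor reproved.

\section{Laws of Large Numbers}\label{sec2}

The models are defined through coordinates on the interior $\Int\M_n(E)$. Given $m_1,\dots,m_{j-1}$, let $m_j^-$ and $m_j^+$ be the infimum and supremum of the possible values of $m_j$. The canonical moments on $[a,b]$ and on $\R_+$ are, respectively,
\[
p_j:=\frac{m_j-m_j^-}{m_j^+-m_j^-}
\qquad\text{and}\qquad
z_j:=\frac{m_j-m_j^-}{m_{j-1}-m_{j-1}^-},\quad m_0-m_0^-:=1 .
\]
On $\R$ one uses the coefficients in the recurrence of the monic orthogonal polynomials,
\begin{equation}\label{rec}
P_0=1,\qquad P_1=x-\alpha_1,\qquad P_{j+1}=(x-\alpha_{j+1})P_j-\beta_jP_{j-1}.
\end{equation}
As in \cite{DTV2}, we call the $j$-th coordinate $y_j$ and its range $D_j$ in all cases. We also attach to it a function $u_j$:
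\[
\begin{array}{l|c|c|c}
 & y_j & D_j & u_j(y)\\ \hline
E=[a,b] & p_j & (0,1) & y(1-y)\\
E=\R_+ & z_j & (0,\infty) & y\\
E=\R,\ j\text{ odd} & \alpha_{(j+1)/2} & \R & 1\\
E=\R,\ j\text{ even} & \beta_{j/2} & (0,\infty) & y
\end{array}
\]
We use two classical properties of these coordinates, on which the original proof also rests. They can be found in \cite{DS} and \cite[Section 2]{DN}.

\begin{enumerate}
\item[(C1)] The map $(y_1,\dots,y_n)\mapsto(m_1,\dots,m_n)$ is a diffeomorphism of $D_1\times\dots\times D_n$ onto $\Int\M_n(E)$. The moment $m_j$ depends only on $y_1,\dots,y_j$, and $\partial m_j/\partial y_j$ is a positive constant times $\prod_{i<j}u_i(y_i)$.
\item[(C2)] For $E=[a,b]$ and $E=\R_+$, the coefficients in \eqref{rec} are
\[
\alpha_j=a+z_{2j-2}+z_{2j-1},\qquad \beta_j=z_{2j-1}z_{2j},\qquad z_0:=0 .
\]
Here $a:=0$ on $\R_+$, while on $[a,b]$ one puts $z_j:=(b-a)(1-p_{j-1})p_j$ with $p_0:=0$.
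\end{enumerate}
For $E=\R$, \cite{DN} consider odd $n$ only. Since the map is triangular, (C1) for even $n$ follows by deleting the last coordinate: this projects the interior of the convex set $\M_{n+1}(\R)$ onto the interior of its image $\M_n(\R)$.

For $i=1,2$, let $V_i$ be a continuous real function on the closure of $D_i$ in $\R$, and set
\[
W_i:=V_i-\log u_i .
\]
Our only assumption is the following.
\begin{enumerate}
\item[(A)] For $i=1,2$, the function $W_i$ has a unique minimizer $y_i^*\in D_i$. There is an $\varepsilon>0$ such that, if $D_i$ is unbounded, $W_i(y)\ge\varepsilon\log|y|$ for all large $|y|$.
\end{enumerate}
Extend $V_j$, $W_j$ and $y_j^*$ to all $j\ge1$ with period two. Let $(m_1^{(n)},\dots,m_n^{(n)})$ be a random point of $\Int\M_n(E)$ with Lebesgue density proportional to
\begin{equation}\label{model}
\exp\Big[-n\sum_{j=1}^nV_j(y_j)\Big].
\end{equation}
We will see that \eqref{model} is integrable for $n>1/\varepsilon$. The random points for different $n$ may be coupled in any way on one probability space. We say that \emph{the random moments converge to those of $\mu$} if, for every $k$, \eqref{lln} holds almost surely and in $L^r$ for all $1\le r<\infty$.

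Given numbers $l_-<l_+$, put $R(x):=\sqrt{(x-l_-)(l_+-x)}$; densities containing $R$ are understood to vanish outside $(l_-,l_+)$. We write $(y)_+:=\max(y,0)$, and $C_i:=\frac1{i+1}\binom{2i}{i}$ for the Catalan numbers.

\begin{theorem}\label{compact}
Let $E=[a,b]$ and assume \textup{(A)}. Put $p_i^*:=y_i^*$, $q_i^*:=1-p_i^*$ and
\[
l_\pm:=a+(b-a)\big(\sqrt{p_1^*q_2^*}\pm\sqrt{p_2^*q_1^*}\big)^2,\qquad
\kappa:=\frac{p_1^*-p_2^*}{p_2^*},\qquad
\kappa':=\frac{1-p_1^*-p_2^*}{p_2^*}.
\]
\begin{enumerate}
\item The random moments converge to those of the free binomial law
\[
\mu_{FB}(dx):=\frac{R(x)\,dx}{2\pi p_2^*(x-a)(b-x)}+(-\kappa)_+\delta_a+(-\kappa')_+\delta_b .
\]
\item If $\mu_{FB}$ has no atoms, it is the equilibrium measure on $[a,b]$ for the field
\[
Q(t):=-\kappa\log(t-a)-\kappa'\log(b-t).
\]
That is, it is the unique minimizer in $\mathcal P([a,b])$ of
\begin{equation}\label{energy}
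\mu\mapsto\int Q\,d\mu-\iint\log|t-x|\,d\mu(t)\,d\mu(x).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{half}
Let $E=\R_+$ and assume \textup{(A)}. Put $z_i^*:=y_i^*$ and $l_\pm:=(\sqrt{z_1^*}\pm\sqrt{z_2^*})^2$. The random moments converge to those of the Marchenko-Pastur law
\[
\mu_{MP}(dx):=\frac{R(x)\,dx}{2\pi z_2^*x}+\Big(1-\frac{z_1^*}{z_2^*}\Big)_+\delta_0,
\]
which are, for $j\ge1$,
\begin{equation}\label{momMP}
m_j(\mu_{MP})=z_1^*\sum_{i=0}^{\lfloor (j-1)/2\rfloor}\binom{j-1}{2i}C_i\,(z_1^*z_2^*)^i(z_1^*+z_2^*)^{j-1-2i}.
\end{equation}
\end{theorem}

\begin{theorem}\label{line}
Let $E=\R$ and assume \textup{(A)}. Put $\alpha^*:=y_1^*$, $\beta^*:=y_2^*$ and $l_\pm:=\alpha^*\pm2\sqrt{\beta^*}$. The random moments converge to those of the semicircle law $\mu_{SC}(dx):=R(x)\,dx/(2\pi\beta^*)$, which are
\begin{equation}\label{momSC}
m_j(\mu_{SC})=\sum_{i=0}^{\lfloor j/2\rfloor}\binom{j}{2i}C_i\,(\beta^*)^i(\alpha^*)^{j-2i}.
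\end{equation}
\end{theorem}

\begin{remark}
These are Theorems 2.1, 2.5 and 2.7 of \cite{DTV}. There the $V_i$ are in addition of class $C^2$, the growth conditions amount to $\varepsilon>1$ in (A), and the convergence is almost sure and in $L^1$. We have corrected the following misprints of the arXiv version.
\begin{enumerate}
\item On $\R_+$, the arguments of $V_1$ and $V_2$ in the density are both printed as $z_j$, where $z_{2j-1}$ and $z_{2j}$ are meant. Formula \eqref{momMP} is printed with $i$ for $2i$ in two places.
\item On $\R$, the function $W_2$ is printed as $V_2(\beta)-2\log\beta$. For the density \eqref{model} the factor must be $1$. Indeed, if $V_2(\beta)=\beta$, then $\beta_1$ has density proportional to $\beta^{n-2}e^{-n\beta}$ and tends to $1$, not to $2$. The printed $W_2$ is the right one if the factor $n$ in front of the sum in \eqref{model} is replaced by $n/2$. That version is covered too: it is Theorem~\ref{line} for the potentials $V_1/2$ and $V_2/2$, which satisfy (A) under the printed hypotheses.
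\end{enumerate}
\end{remark}

\section{Proofs}\label{sec3}

The first lemma contains all the probability. Let $P_j^*$ be the polynomials that \eqref{rec} and (C2) assign to the coordinates $y_1^*,y_2^*,y_1^*,y_2^*,\dots$.

\begin{lemma}\label{reduction}
Assume \textup{(A)}. If $\mu\in\mathcal P(\R)$ satisfies $\int P_j^*\,d\mu=0$ for all $j\ge1$, then the random moments converge to those of $\mu$.
\end{lemma}

\begin{proof}
By (C1), the Jacobian of the coordinate map is a constant times $\prod_{j\le n}u_j(y_j)^{n-j}$. So \eqref{model} becomes a product density, and the $j$-th coordinate $y_j^{(n)}$ has density proportional to
\[
f_n:=u_j^{\,n-j}e^{-nV_j}=u_j^{-j}e^{-nW_j}\qquad\text{on }D_j .
\]
For $n\ge j$ this function is bounded on bounded sets and at most $|y|^{-n\varepsilon}$ for large $|y|$. In particular, \eqref{model} is integrable for $n>1/\varepsilon$.

Fix $j$, $r\ge0$, $\delta>0$ and an integer $N\ge j$ with $N\varepsilon>r+1$. The continuous function $W_j$ has a unique minimizer and tends to $\infty$ at both ends of $D_j$. Hence there are $c_2>c_1>W_j(y_j^*)$ such that $W_j(y)\ge c_2$ whenever $|y-y_j^*|\ge\delta$. Since $f_n=e^{-(n-N)W_j}f_N$, we get for $n\ge N$
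\[
\mathbb E\Big[|y_j^{(n)}-y_j^*|^r\,1_{\{|y_j^{(n)}-y_j^*|\ge\delta\}}\Big]
\le\frac{e^{-(n-N)c_2}\int_{D_j}|y-y_j^*|^rf_N(y)\,dy}{e^{-(n-N)c_1}\int_{\{W_j<c_1\}}f_N(y)\,dy}
=O\big(e^{-(c_2-c_1)n}\big).
\]
As $\delta$ is arbitrary, $y_j^{(n)}\to y_j^*$ in every $L^r$, $r<\infty$. The case $r=0$ and the Borel-Cantelli lemma give almost sure convergence.

Now let $n\ge2k$. A measure representing a point of $\Int\M_n(E)$ integrates its orthogonal polynomials $P_1,\dots,P_k$ to zero. These are monic, and by \eqref{rec} and (C2) their coefficients are polynomials in $y_1,\dots,y_{2k-1}$. Solving the $k$ equations one after the other gives $m_k=\Phi_k(y_1,\dots,y_{2k-1})$ with a polynomial $\Phi_k$ that does not depend on $n$. By hypothesis, the same elimination gives $m_k(\mu)=\Phi_k(y_1^*,\dots,y_{2k-1}^*)$. Sums and products preserve almost sure convergence and, by H\"older's inequality, convergence in all $L^r$. Thus $m_k^{(n)}\to m_k(\mu)$ in both senses.
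\end{proof}

We turn to the identity \eqref{key}. Fix $\alpha\in\R$ and $\beta>0$, let $l_\pm:=\alpha\pm2\sqrt\beta$, and define the rescaled Chebyshev polynomials of the second kind by
\[
U_{-1}=0,\qquad U_0=1,\qquad U_{j+1}=(x-\alpha)U_j-\beta U_{j-1}.
\]
For $s\in\R$ put
\begin{equation}\label{nu}
\nu_s(dx):=\frac{R(x)\,dx}{2\pi\,(\beta-s(x-\alpha)+s^2)}+\Big(1-\frac\beta{s^2}\Big)_+\delta_{x_s},
\qquad x_s:=\alpha+s+\frac\beta s,
\end{equation}
with no atom if $s=0$. The denominator is positive on $(l_-,l_+)$, and for $s\ne0$ it equals $2\pi s(x_s-x)$.

\begin{lemma}\label{chebyshev}
For all $s\in\R$ and $j\ge0$ we have $\int U_j\,d\nu_s=s^j$. In particular, $\nu_s$ is a probability measure.
\end{lemma}

\begin{proof}
Replacing $x$ by $\alpha+\sqrt\beta\,x$ and $s$ by $\sqrt\beta\,s$, we may assume $\alpha=0$ and $\beta=1$. The recurrence gives
\begin{equation}\label{U}
(w-w^{-1})\,U_j(w+w^{-1})=w^{j+1}-w^{-j-1}.
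\end{equation}
For $x=2\cos\phi$, $0<\phi<\pi$, this reads $U_j(x)=\sin((j+1)\phi)/\sin\phi$, while $\nu_0(dx)=\frac2\pi\sin^2\phi\,d\phi$. So the $U_j$ are orthonormal for $\nu_0$, and $|U_j|\le j+1$ on $[-2,2]$. By this bound and the recurrence, for complex $v$ with $|v|<1$,
\begin{equation}\label{gen}
\sum_{i\ge0}v^iU_i(x)=\frac1{1-vx+v^2}\qquad\text{uniformly in }x\in[-2,2].
\end{equation}

If $|s|<1$, then $\nu_s$ has density $\sum_is^iU_i$ with respect to $\nu_0$, and the claim follows from orthonormality. It extends to $s=\pm1$ by dominated convergence, because $1-2s\cos\phi+s^2\ge\sin^2\phi$. If $|s|>1$, then \eqref{nu} says that
\[
\nu_s=s^{-2}\nu_{1/s}+(1-s^{-2})\,\delta_{s+1/s}.
\]
The first term contributes $s^{-j-2}$ to the integral, and by \eqref{U} the second contributes $s^j-s^{-j-2}$.
\end{proof}

\begin{lemma}\label{mixture}
Assume \textup{(A)}, and suppose that for some $s,s'\in\R$ the recurrence coefficients of the $P_j^*$ are
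\[
\alpha_1=\alpha+s+s',\qquad\beta_1=\beta-ss',\qquad\alpha_j=\alpha,\quad\beta_j=\beta\quad(j\ge2).
\]
If $\theta,\theta'\ge0$ satisfy $\theta+\theta'=1$ and $\theta s'+\theta's=0$, then the random moments converge to those of $\mu:=\theta\nu_s+\theta'\nu_{s'}$.
\end{lemma}

\begin{proof}
We have $P_j^*=U_j-(s+s')U_{j-1}+ss'U_{j-2}$ for $j\ge1$, since this is true for $j=1,2$ and from then on both sides obey the same recurrence. By Lemma~\ref{chebyshev}, for $j\ge2$,
\[
\int P_j^*\,d\nu_\xi=\xi^{j-2}(\xi-s)(\xi-s'),
\]
which vanishes for $\xi=s$ and $\xi=s'$. Moreover, $\int P_1^*\,d\mu=\theta s+\theta's'-s-s'=-(\theta s'+\theta's)=0$. Now apply Lemma~\ref{reduction}.
\end{proof}

It remains to read off the parameters in the three cases.

\begin{proof}[Proof of Theorem \ref{line}]
Lemma~\ref{mixture} applies with $\alpha=\alpha^*$, $\beta=\beta^*$, $s=s'=0$ and $\theta=1$. The limit is $\nu_0=\mu_{SC}$. This is the law of $\alpha+\sqrt\beta\,S$, where $S$ is a standard semicircular variable, with vanishing odd moments and $\mathbb ES^{2i}=C_i$. The binomial theorem gives \eqref{momSC}.
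\end{proof}

\begin{proof}[Proof of Theorem \ref{half}]
By (C2), Lemma~\ref{mixture} applies with $\alpha=z_1^*+z_2^*$, $\beta=z_1^*z_2^*$, $s=-z_2^*$, $s'=0$ and $\theta=1$. Here $x_s=0$ and $\beta/s^2=z_1^*/z_2^*$, so the limit is $\nu_s=\mu_{MP}$. Since $x\,\nu_s(dx)=z_1^*\,\nu_0(dx)$, formula \eqref{momMP} follows from \eqref{momSC}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
We write $p_i,q_i$ for $p_i^*,q_i^*$ and put $L:=b-a$.

(1) By (C2), $\alpha_1=a+Lp_1$ and $\beta_1=L^2p_1q_1p_2$, and all later coefficients equal
\[
\alpha:=a+L(p_1q_2+q_1p_2),\qquad\beta:=L^2p_1q_1p_2q_2 .
\]
The numbers $\alpha\pm2\sqrt\beta$ are the $l_\pm$ of the theorem, and Lemma~\ref{mixture} applies with
\[
s=-Lq_1p_2,\qquad s'=Lp_1p_2,\qquad\theta=q_1,\qquad\theta'=p_1 .
\]
From $\beta/s=-Lp_1q_2$ and $\beta/s'=Lq_1q_2$ we get $x_s=a$, $x_{s'}=b$ and
\begin{equation}\label{constants}
\theta\Big(\frac\beta{s^2}-1\Big)=\kappa,\qquad
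\theta'\Big(\frac\beta{s'^2}-1\Big)=\kappa',\qquad
-\frac\theta s=\frac{\theta'}{s'}=\frac1{Lp_2}.
\end{equation}
By the first two identities, $\theta\nu_s+\theta'\nu_{s'}$ has the same atoms as $\mu_{FB}$. It also has the same density, because the third gives
\begin{equation}\label{partial}
\frac\theta{s(a-x)}+\frac{\theta'}{s'(b-x)}=\frac1{p_2(x-a)(b-x)}.
\end{equation}

(2) As in the original proof, we use the variational criterion of \cite[Theorem I.3.3]{ST}. Applied to our $Q$, it says that a measure $\mu\in\mathcal P([a,b])$ of finite logarithmic energy is the unique minimizer of \eqref{energy} if, outside a set of capacity zero such as $\{a,b\}$, the function
\[
F(t):=Q(t)-2\int\log|t-x|\,d\mu(x)
\]
equals a constant on the support of $\mu$ and is at least that constant on $[a,b]$.

Let $\mu=\mu_{FB}$ have no atoms, so that $s^2,s'^2\le\beta$. Its energy is finite, since $R(x)^2\le(x-a)(b-x)$ bounds its density by a multiple of the arcsine density. For $\operatorname{Im}z>0$ write $z=\alpha+w+\tilde w$ with $w\tilde w=\beta$ and $|w|>\sqrt\beta$. After rescaling, \eqref{gen} reads $(z-x)^{-1}=\sum_{j\ge0}w^{-j-1}U_j(x)$, uniformly on $[l_-,l_+]$. So Lemma~\ref{chebyshev} gives
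\[
\int\frac{d\mu(x)}{z-x}=G(w),\qquad G(w):=\frac\theta{w-s}+\frac{\theta'}{w-s'} .
\]
Since $(w-s)(\tilde w-s)=s(x_s-z)$, we have
\[
\frac1{\tilde w-s}+\frac1{w-s}=\frac{\beta/s^2-1}{x_s-z}-\frac1s,\qquad
\frac1{\tilde w-s}-\frac1{w-s}=\frac{w-\tilde w}{s(x_s-z)},
\]
and likewise for $s'$. By \eqref{constants}, the first identity yields $G(\tilde w)+G(w)=\frac\kappa{a-z}+\frac{\kappa'}{b-z}=Q'(z)$. By \eqref{partial}, the second then yields
\begin{equation}\label{derivative}
Q'(z)-2\int\frac{d\mu(x)}{z-x}=G(\tilde w)-G(w)=\frac{w-\tilde w}{p_2(z-a)(b-z)} .
\end{equation}
The roots $w,\tilde w$ extend continuously to real $z=t$. They are complex conjugates for $t\in[l_-,l_+]$. For all other $t$ they are real, and $w-\tilde w$ has the sign of $t-\alpha$.

For $a<t_1<t_2<b$, integrate \eqref{derivative} from $t_1+i\eta$ to $t_2+i\eta$, take real parts and let $\eta\downarrow0$. The logarithmic integrals converge monotonically, and we obtain
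\[
F(t_2)-F(t_1)=\int_{t_1}^{t_2}\frac{\operatorname{Re}(w-\tilde w)}{p_2(t-a)(b-t)}\,dt .
\]
Thus, on $(a,b)$, the function $F$ decreases to the left of $l_-$, is constant between $l_-$ and $l_+$, and increases to the right of $l_+$. The criterion is satisfied.
\end{proof}

\end{document}
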